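\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsfonts,amssymb}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\cl}{cl}

\begin{document}

\title[A short proof of the XXZ entanglement bound]{A short proof of the entanglement bound\\ in the XXZ quantum spin chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the XXZ chain with anisotropy $\Delta>1$ in a non-negative field. Abdul-Rahman, Fischbacher and Stolz proved that, in any state of the spectral subspace up to a fixed energy below $(K+1)(1-1/\Delta)$, the first $\ell$ spins have entanglement entropy at most $(2K-1+o(1))\log\ell$. We give a short elementary proof, which yields the stronger bound $(2K-1)\log\ell+C$ with an explicit constant. A variational argument shows that the domain walls of such a state fit into $2K$ intervals of bounded mean length, and a crude count of these intervals finishes the proof. No resolvent estimates, contour integrals or analysis of nearest cluster configurations are needed. A variant of the argument gives the same pre-factor for the R\'enyi entropies.
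\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

In the Ising phase of the XXZ chain, every cluster of down-spins costs a definite amount of energy. Low-energy states therefore consist of a few droplets, although they may contain arbitrarily many down-spins \cite{NS}. This structure underlies the localization results \cite{BW17,EKS} for the chain in a random field, and it also limits entanglement. Beaud and Warzel \cite{BW18} proved a logarithmic entanglement bound for states in the one-droplet regime. Abdul-Rahman, Fischbacher and Stolz \cite[Theorem~1.1]{AFS} extended it to energies which allow for $K$ droplets, with pre-factor $2K-1$. Later work treats higher spins \cite{FO}, strips \cite{FF} and lower bounds on the ring \cite{FS}.

The proof in \cite{AFS} has an analytic and a combinatorial part. The first establishes a Combes--Thomas estimate and converts it, by contour integration, into exponential decay of spectral projections away from the configurations with at most $K$ clusters. The second describes the nearest such configuration to a given one, in order to control the exponential sums that bound the R\'enyi entropies. The closest simplification known to us is due to Fischbacher and Ogunkoya \cite[Section~2.2]{FO}, who shorten the contour integration considerably, following a suggestion of Klein. Their proof retains the Combes--Thomas estimate and the exponential sums, and for spin $1/2$ it gives the pre-factor $4K-2$.

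Here we replace both parts. For the von Neumann entropy a moment bound can take the place of exponential decay, and it follows in a few lines by looking at the state for which the moment is largest. We apply it to a covering radius of the set of domain walls, for which the counting is immediate.

\subsection{Model and Results}

Intervals of sites are intervals in $\Z$, and logarithms are natural. Let $\Lambda=[1,L]$, $1<\Delta\le\infty$ and $V_j\ge0$ for all $j$. With the normalization of \cite{AFS}, the Hamiltonian on $\bigotimes_{j\in\Lambda}\C^2$ is
\begin{equation}\label{eq:H}
H=H_\Lambda(V)=\sum_{j=1}^{L-1}h_{j,j+1}+\sum_{j=1}^L V_j\mathcal N_j+\beta(\mathcal N_1+\mathcal N_L),
\end{equation}
where $\mathcal N_j=\frac12(1-\sigma_j^Z)$ projects onto a down-spin at $j$, $\beta=\frac12(1-\frac1\Delta)$, and
\begin{equation}
h_{j,j+1}=\frac14\big(1-\sigma_j^Z\sigma_{j+1}^Z\big)-\frac1{4\Delta}\big(\sigma_j^X\sigma_{j+1}^X+\sigma_j^Y\sigma_{j+1}^Y\big).
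\end{equation}
The threshold energies are $E_k=k(1-\frac1\Delta)$. Throughout, we fix $K\in\N=\{1,2,\ldots\}$ and $\delta>0$, and consider the spectral projection
\begin{equation}
P=\chi_{[0,E_{K+1}-\delta]}(H).
\end{equation}
We may assume $\delta\le E_{K+1}$, since otherwise $P=0$.

Let $\Lambda_0=[1,\ell]$ with $1\le\ell<L$. For a unit vector $\psi$, write $\rho_\psi=|\psi\rangle\langle\psi|$ and $\rho_1=\Tr_{\Lambda\setminus\Lambda_0}\rho_\psi$. The entanglement entropy is $\mathcal E(\rho_\psi)=\mathcal S(\rho_1)$, where $\mathcal S(A)=-\Tr A\log A$.

\begin{thm}\label{thm:main}
For all $1\le\ell<L$, all $V\ge0$ and all unit vectors $\psi\in\Ran P$,
\begin{equation}\label{eq:main}
\mathcal E(\rho_\psi)\le(2K-1)\log\ell+(4K+1)\left(1+\sqrt{\frac{K+1}{2\delta\Delta}}\right).
\end{equation}
In particular, with the supremum running over these vectors,
\begin{equation}\label{eq:limsup}
\limsup_{\ell\to\infty}\,\limsup_{L\to\infty}\frac{\sup_\psi\mathcal E(\rho_\psi)}{\log\ell}\le2K-1.
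\end{equation}
\end{thm}

Statement \eqref{eq:limsup} is the main theorem of \cite{AFS}, under the same hypotheses. The pre-factor cannot be lowered when $\Delta=\infty$, $V=0$ and $\delta\le1$, see \cite[Theorem~1.2]{AFS}.

The argument in \cite{AFS} also bounds the R\'enyi entropies $\mathcal E_\alpha(\rho_\psi)=\frac1{1-\alpha}\log\Tr\rho_1^\alpha$ for $0<\alpha<1$, with pre-factor $(2K-1)/(1-\alpha)$, see Theorem~6.1 there. Our proof of Theorem~\ref{thm:main} does not pass through these entropies, but the same method recovers that bound and improves it.

\begin{thm}\label{thm:renyi}
For $0<\alpha<1$ there is a constant $C=C(\alpha,K,\delta)$ such that, under the assumptions of Theorem~\ref{thm:main},
\begin{equation}
\mathcal E_\alpha(\rho_\psi)\le(2K-1)\log\ell+C.
\end{equation}
\end{thm}

\subsection{Outline of contents}

Section~\ref{sec:walls} recalls the well-known hard core particle form of $H$ and the resulting energy bound, compare \cite{BW17,EKS,AFS}.

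Section~\ref{sec:moment} contains the moment bound. It is an estimate of Agmon type \cite{Agmon}, based on the identity behind the IMS localization formula \cite[Chapter~3]{CFKS}. Decay estimates for whole spectral subspaces below a threshold are known in other settings, e.g.\ \cite{Griesemer}. We pass from eigenvectors to the subspace by testing on an extremal vector, a device familiar from the perturbation theory of invariant subspaces, cf.\ \cite{DK}.

Section~\ref{sec:proof} completes the proof of Theorem~\ref{thm:main}. From \cite{BW18} and \cite[Section~5]{AFS} we keep the idea of removing a rank one part of $\rho_1$ and estimating the rest by its diagonal. Bounding an entropy in terms of a single expectation value is also standard; see \cite{GA} for recent entanglement bounds in terms of the mean energy. Apart from linear algebra, the only facts used without proof are textbook entropy inequalities, which are stated where they occur.

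Section~\ref{sec:renyi} proves Theorem~\ref{thm:renyi} and is not needed for the main result.

\section{Hard core particles and domain walls}\label{sec:walls}

For a configuration $X\subseteq\Lambda$, let $\phi_X$ be the product vector whose down-spins occupy $X$, and write $\psi(X)=\langle\phi_X,\psi\rangle$. Functions of $X$ will also be regarded as multiplication operators. The set of \emph{walls} of $X$ is
\begin{equation}
\partial X=\{j\in[0,L]:\text{exactly one of $j$, $j+1$ lies in $X$}\}.
\end{equation}
Thus $|\partial X|=2\cl(X)$, where $\cl(X)$ is the number of clusters (maximal intervals) of $X$. We denote multiplication by $\cl(X)$ by $W$.

Write $X\sim X'$ if $X'$ arises from $X$ by exchanging the spins at $j$ and $j+1$ for some wall $j\in\partial X\cap[1,L-1]$. This relation is symmetric, and $\partial X'=\partial X\,\triangle\,\{j-1,j+1\}$. Sums over $X\sim X'$ run over ordered pairs. Since $X$ has at most $2\cl(X)$ neighbors, the inequality $2st\le s^2+t^2$ gives, for every vector $\varphi$,
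\begin{equation}\label{eq:degree}
\sum_{X\sim X'}|\varphi(X)|\,|\varphi(X')|\le2\langle\varphi,W\varphi\rangle.
\end{equation}

The operator $h_{j,j+1}$ annihilates $\phi_X$ unless $j\in\partial X$. In that case, with $X'$ as above,
\[
h_{j,j+1}\phi_X=\tfrac12\phi_X-\tfrac1{2\Delta}\phi_{X'}=\beta\phi_X+\tfrac1{2\Delta}(\phi_X-\phi_{X'}).
\]
The boundary term in \eqref{eq:H} contributes $\beta\phi_X$ for each wall at $0$ or $L$. As $2\beta=E_1$, we get
\begin{equation}\label{eq:graph}
(H\psi)(X)=\frac1{2\Delta}\sum_{X':\,X'\sim X}\big(\psi(X)-\psi(X')\big)+\Big(E_1\cl(X)+\sum_{j\in X}V_j\Big)\psi(X).
\end{equation}
The first term is a non-negative graph Laplacian. Therefore
\begin{equation}\label{eq:energy}
H\ge E_1W,\qquad\text{and hence}\quad\langle\psi,W\psi\rangle\le K+1\quad\text{for all unit vectors $\psi\in\Ran P$.}
\end{equation}

\section{A moment bound on spectral subspaces}\label{sec:moment}

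Call a real function $F$ on the configurations \emph{admissible} if
\begin{itemize}
\item[(i)] $F(X)=0$ whenever $\cl(X)\le K$,
\item[(ii)] $|F(X)-F(X')|\le1$ whenever $X\sim X'$.
\end{itemize}

\begin{lemma}\label{lem:moment}
If $F$ is admissible, then every unit vector $\psi\in\Ran P$ satisfies
\begin{equation}
\|F\psi\|^2\le\frac{K+1}{2\delta\Delta}.
\end{equation}
\end{lemma}

\begin{proof}
It suffices to consider a unit vector $\psi\in\Ran P$ which maximizes $\|F\psi\|$. This is a top eigenvector of $PF^2P$, so $PF^2\psi=\|F\psi\|^2\psi$. Since $H\psi\in\Ran P$,
\begin{equation}\label{eq:key}
\langle F^2\psi,H\psi\rangle=\langle PF^2\psi,H\psi\rangle=\|F\psi\|^2\langle\psi,H\psi\rangle\le(E_{K+1}-\delta)\|F\psi\|^2.
\end{equation}
The operator $FHF-\frac12(F^2H+HF^2)$ has matrix elements $-\frac12(F(X)-F(X'))^2\langle\phi_X,H\phi_{X'}\rangle$. Taking its expectation in $\psi$ and using \eqref{eq:graph} and \eqref{eq:key}, we find
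\begin{equation}\label{eq:IMS}
\langle F\psi,HF\psi\rangle-(E_{K+1}-\delta)\|F\psi\|^2\le\frac1{4\Delta}\sum_{X\sim X'}\big(F(X)-F(X')\big)^2|\psi(X)|\,|\psi(X')|.
\end{equation}
By (i), $F\psi$ is supported where $\cl(X)\ge K+1$. So $H\ge E_1W$ shows that the left side is at least $\delta\|F\psi\|^2$. By (ii), \eqref{eq:degree} and \eqref{eq:energy}, the right side is at most $(K+1)/(2\Delta)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Let $R(X)$ be the smallest integer $r\ge0$ such that $\partial X$ can be covered by $2K$ intervals of the form $[a,a+2r]$, $a\in\Z$. The intervals may overlap or coincide.

The function $R$ is admissible. Indeed, if $\cl(X)\le K$, then $X$ has at most $2K$ walls and $R(X)=0$. If $X\sim X'$, then every wall of $X'$ is within distance one of a wall of $X$. Extending each interval by one site at both ends thus gives $R(X')\le R(X)+1$, and (ii) follows by symmetry.

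We also attach to each configuration the label
\begin{equation}
T(X)=\begin{cases}X\cap\Lambda_0&\text{if }X\not\subseteq\Lambda_0,\\ *&\text{if }X\subseteq\Lambda_0,\end{cases}
\end{equation}
where $*$ is a single additional symbol. The next lemma is the source of the pre-factor $2K-1$: unless the label is $*$, one of the $2K$ intervals has to reach beyond the cut.

\begin{lemma}\label{lem:count}
On the set $\{X:R(X)=r\}$, the label $T$ takes at most $\ell^{2K-1}\,2^{2K(2r+1)}$ values.
\end{lemma}

\begin{proof}
Let $R(X)=r$ and $X\not\subseteq\Lambda_0$. Since $0\notin X$, the set $X\cap\Lambda_0$ is determined by $\partial X\cap[0,\ell-1]$. One of the $2K$ covering intervals contains the wall $\max X>\ell$, so it can meet $[0,\ell-1]$ only within $[\ell-2r,\ell-1]$. Each of the others can be shifted to start in $[0,\ell-1]$ without uncovering any point of $[0,\ell-1]$. Hence
\[
\partial X\cap[0,\ell-1]\subseteq[\ell-2r,\ell-1]\cup\bigcup_{i=1}^{2K-1}[a_i,a_i+2r]\quad\text{for some }a_1,\ldots,a_{2K-1}\in[0,\ell-1].
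\]
There are $\ell^{2K-1}$ choices of the $a_i$, and for each choice the set on the right has at most $2^{2K(2r+1)-1}$ subsets. The remaining factor $2$ allows for the value $*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $X$ at random with probability $|\psi(X)|^2$, so that $R$ and $T$ become random variables. By the Cauchy--Schwarz inequality and Lemma~\ref{lem:moment},
\begin{equation}\label{eq:ER}
\E(R)\le\|R\psi\|\le\sqrt{\frac{K+1}{2\delta\Delta}}.
\end{equation}

We first compare $\mathcal E(\rho_\psi)$ with the Shannon entropy $S(T)=-\sum_t\Prob(T=t)\log\Prob(T=t)$. For $Z\subseteq\Lambda\setminus\Lambda_0$ define the vector $\psi_Z$ by $\psi_Z(Y)=\psi(Y\cup Z)$, $Y\subseteq\Lambda_0$. Then
\begin{equation}\label{eq:split}
\rho_1=A+B,\qquad A=|\psi_\emptyset\rangle\langle\psi_\emptyset|,\qquad B=\sum_{Z\ne\emptyset}|\psi_Z\rangle\langle\psi_Z|.
\end{equation}
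Here $A$ has rank at most one and trace $\Prob(T=*)$, while $B$ has diagonal entries $B_{YY}=\Prob(T=Y)$. Any two positive semidefinite matrices satisfy $\mathcal S(A+B)\le\mathcal S(A)+\mathcal S(B)$, which is the usual upper bound on the entropy of a mixture \cite[Theorem~11.10]{NC}. Moreover, $\mathcal S(B)\le-\sum_YB_{YY}\log B_{YY}$ by concavity of $-t\log t$. Thus
\begin{equation}\label{eq:classical}
\mathcal E(\rho_\psi)\le S(T)\le S(R)+S(T\,|\,R),
\end{equation}
where the second step is the chain rule for the entropy of the pair $(R,T)$.

Gibbs' inequality states that $-\sum_rp_r\log p_r\le-\sum_rp_r\log q_r$ for probability distributions $p$ and $q$. With $q_r=2^{-r-1}$, $r\ge0$, it gives
\[
S(R)\le(\E(R)+1)\log2.
\]
A random variable with at most $n$ values has entropy at most $\log n$, so Lemma~\ref{lem:count} gives
\[
S(T\,|\,R)\le(2K-1)\log\ell+2K(2\,\E(R)+1)\log2.
\]
Inserting both bounds into \eqref{eq:classical}, we obtain $\mathcal E(\rho_\psi)\le(2K-1)\log\ell+(4K+1)(1+\E(R))$. Together with \eqref{eq:ER} this proves \eqref{eq:main}. The constant there does not depend on $\psi$, $\ell$ or $L$, so \eqref{eq:limsup} follows.
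\end{proof}

\section{An extension to the R\'enyi entropies}\label{sec:renyi}

For Theorem~\ref{thm:renyi} we need an exponential moment, and an admissible function which is finer than $R$.

\subsection{Exponential moments}

Let $\varepsilon=\delta/(2K+2)$, so that $\varepsilon<E_1$, and define $\mu>0$ by $4\sinh^2(\mu/2)=\varepsilon$.

\begin{lemma}\label{lem:exp}
If $D$ is admissible, then $\|e^{\mu D}\psi\|\le2$ for all unit vectors $\psi\in\Ran P$.
\end{lemma}

\begin{proof}
Put $G=e^{\mu D}$ and $F=G-1$, and let the unit vector $\psi\in\Ran P$ maximize $\|F\psi\|$. It suffices to show $\|F\psi\|\le1$. Inequality \eqref{eq:IMS} applies, as its derivation used neither (i) nor (ii). For $X\sim X'$ we have $(F(X)-F(X'))^2\le\varepsilon\,G(X)G(X')$. By \eqref{eq:degree}, \eqref{eq:energy} and $\Delta>1$, the right side of \eqref{eq:IMS} is therefore at most
\[
\frac\varepsilon2\langle G\psi,WG\psi\rangle\le\varepsilon\langle F\psi,WF\psi\rangle+\varepsilon\langle\psi,W\psi\rangle\le\varepsilon\langle F\psi,WF\psi\rangle+\frac\delta2.
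\]
Since $F$ satisfies (i),
\[
\langle F\psi,(H-\varepsilon W)F\psi\rangle\ge(E_1-\varepsilon)(K+1)\|F\psi\|^2=\Big(E_{K+1}-\frac\delta2\Big)\|F\psi\|^2.
\]
Thus \eqref{eq:IMS} gives $\frac\delta2\|F\psi\|^2\le\frac\delta2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:renyi}}

For integers $0\le a_1\le\dots\le a_{2K}\le L$ set
\[
Z_a=\bigcup_{i=1}^K[a_{2i-1}+1,a_{2i}],\qquad w_a(x)=\min_i\big|x-a_i-\tfrac12\big|,\qquad D_a(X)=\sum_{x\in X\triangle Z_a}w_a(x).
\]
We claim that $D=\min_aD_a$ is admissible. Every configuration with at most $K$ clusters is some $Z_a$, which gives (i). For (ii), let $f_a=-w_a$ on $Z_a$ and $f_a=w_a$ elsewhere. The sign of $f_a$ can change between $j$ and $j+1$ only if $j$ is one of the $a_i$, and then $w_a(j)=w_a(j+1)=\frac12$. Hence $|f_a(j+1)-f_a(j)|\le1$ for all $j$. Since $D_a(X)=D_a(\emptyset)+\sum_{x\in X}f_a(x)$, each $D_a$ satisfies (ii), and so does their minimum.

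Now let $X\not\subseteq\Lambda_0$ and $Y=X\cap\Lambda_0$. Given $a$, put $b_i=\min\{a_i,\ell\}$. Then $Z_b=Z_a\cap\Lambda_0$ and $w_b\le w_a$ on $\Lambda_0$, so the sites of $\Lambda_0$ contribute at least $D_b(Y)$ to $D_a(X)$. If $b_{2K}<\ell$, then $b=a$, and the site $\max X>\ell$ contributes at least $\ell-b_{2K}$ in addition. Therefore
\begin{equation}\label{eq:m}
D(X)\ge m(Y):=\min_{0\le b_1\le\dots\le b_{2K}\le\ell}\big(D_b(Y)+\ell-b_{2K}\big).
\end{equation}
With $B$ as in \eqref{eq:split}, Lemma~\ref{lem:exp} and \eqref{eq:m} give $\sum_YB_{YY}\,e^{2\mu m(Y)}\le4$.

Let $\gamma=2\mu\alpha/(1-\alpha)$. For each $b$ we have $\sum_{x\in\Z}e^{-\gamma w_b(x)}\le2K/\sinh(\gamma/2)\le4K/\gamma$, and so
\begin{equation}\label{eq:partition}
\sum_{Y\subseteq\Lambda_0}e^{-\gamma m(Y)}\le\sum_be^{-\gamma(\ell-b_{2K})}\prod_{x\in\Lambda_0}\big(1+e^{-\gamma w_b(x)}\big)\le\frac{e^{4K/\gamma}}{1-e^{-\gamma}}\,(\ell+1)^{2K-1}.
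\end{equation}
As $A$ has rank at most one, the decreasingly ordered eigenvalues satisfy $\lambda_{i+1}(\rho_1)\le\lambda_i(B)$, while $\lambda_1(\rho_1)\le1$. Concavity of $t^\alpha$ and H\"older's inequality now give
\[
\Tr\rho_1^\alpha\le1+\Tr B^\alpha\le1+\sum_Y(B_{YY})^\alpha\le1+4^\alpha\Big(\sum_Ye^{-\gamma m(Y)}\Big)^{1-\alpha}.
\]
By \eqref{eq:partition}, this is at most $C'\ell^{(2K-1)(1-\alpha)}$ with $C'=C'(\alpha,K,\delta)$. Taking logarithms and dividing by $1-\alpha$ completes the proof. \qed

\end{document}
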